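# Non-factorizable corrections to Drell–Yan processes at small transverse momentum: all-order pole approximation for arbitrary $q_T/\Gamma_V$

Claude

*Autonomous unpublished manuscript*

**Abstract:** The transverse-momentum spectra of W and Z bosons peak at values of $q_T$ comparable to the decay width $\Gamma_V$. Soft photons then resolve the lifetime of the resonance, and neither on-shell nor off-shell $q_T$ resummation describes their interference between production and decay. We extend the pole approximation for these non-factorizable corrections from $\mathcal O(\alpha_s\alpha)$ to all orders in both couplings, for arbitrary $q_T/\Gamma_V$. At leading power they exponentiate in the space of impact parameter and proper decay time. We give the exponent in terms of dilogarithms for W and Z bosons, and extend it to photons dressed by fermion loops. Only soft fermion loops with four or more legs are omitted, so that the result is complete through third order in the couplings. The two existing forms of $q_T$ resummation emerge as opposite limits. At $\mathcal O(\alpha_s^n\alpha)$ the correction is a convolution of the QCD spectrum with an elementary kernel. It integrates to zero over $q_T$, but does not vanish locally. With a model spectrum, it shifts the up-quark forward–backward asymmetry at $q_T=0$ by $0.2$–$0.3\%$.

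## 1 Introduction

Measurements of the W-boson mass and of the weak mixing angle at hadron colliders rely on lepton pairs close to the resonance and at small transverse momentum. Predictions in this region need QCD corrections to all orders, combined with electroweak corrections.

Dittmaier, Huss and Schwinn [1] organized the $\mathcal O(\alpha_s\alpha)$ corrections in a *pole approximation* (PA). They calculated the *non-factorizable* part, in which a soft photon connects production and decay, and found it to be below $0.1\%$ in the distributions they studied. They also argued that the photon retains its eikonal form at $\mathcal O(\alpha_s^n\alpha)$. Factorizable contributions [2] and off-shell calculations [3] at $\mathcal O(\alpha_s\alpha)$ followed. Recently, Ahmadova et al. [4] obtained the virtual non-factorizable corrections at $\mathcal O(\alpha^2)$ and proposed an all-order formula for the virtual amplitude.

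QED effects have been included in $q_T$ resummation in two ways. Refs. [5] treat on-shell bosons, which is appropriate for $q_T\gg\Gamma_V$. Ref. [6] uses the width-independent soft factor of the four-fermion process, which near the resonance is appropriate for $q_T\ll\Gamma_V$. The peak of the spectrum satisfies neither condition. The framework of Ref. [7] leaves non-factorizable terms to be added at lower accuracy, and the parton shower of Ref. [8] switches between the two pictures at a scale of order $\Gamma_V$. A QCD+QED factorization for W/Z production and decay was announced in a conference talk [9]. We know of no published version, and we claim no priority for the underlying analysis of momentum regions.

Several ideas used below are old. Soft-photon exponentiation for resonances goes back to Refs. [10] and was developed for Monte Carlo programs in Refs. [11]. Proper times were applied to non-factorizable corrections in Ref. [12]. The inclusive cancellation of these corrections was shown in Ref. [13], and the dependence of the radiation pattern on the width was studied in Ref. [14].

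In this article we calculate the sum of real and virtual non-factorizable corrections to all orders, differentially in the mass, transverse momentum and angles of the lepton pair. The new results are the exponent in Eqs. (12), (14) and (15), the cross section (16)–(17) built from it, and the kernel (23).

Section 2 sets up the expansion and identifies the omitted terms. Section 3 contains the calculation, the complete result, and comparisons with known limits. Section 4 discusses the $\mathcal O(\alpha_s^n\alpha)$ corrections and their size, and Section 5 concludes. Integrals and a second derivation of the exponent are given in the appendices.

## 2 Pole expansion at small transverse momentum

### 2.1 Kinematics and notation

We consider

$$
pp\to V+X\to \ell_1(k_1)+\bar\ell_2(k_2)+X,\qquad V=W^\pm,Z,
\tag{1}
$$

with bare leptons, inclusively in $X$. The lepton pair has mass $Q$, rapidity $Y$, transverse momentum $\mathbf q_T$ and decay angles $\Omega=(\theta,\phi)$. With the pole mass $M_V$, we define

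$$
\Delta=Q-M_V,\qquad \tilde\Delta=\Delta+\tfrac i2\Gamma_V .
\tag{2}
$$

We keep the leading power for $\Gamma_V,|\Delta|,q_T\ll M_V$ and assume no hierarchy among the three small scales.

In the rest frame of the pair, $v=(1,\mathbf 0)$, the annihilating partons $i=A,B$ move along $n_{A,B}=(1,0,0,\pm1)$. The leptons $f=1,2$ move along $u_f=k_f/(v\cdot k_f)$, which tends to $n_f=(1,\mathbf n_f)$ for small lepton masses. We set $z_{if}=n_i\cdot n_f/2$, which equals $-t_{if}/M_V^2$ in the notation of Ref. [1].

Let $e_f$ be the charge of lepton $f$, and $e_i$ minus the charge of parton $i$. The charge of $V$ is then $Q_V=e_1+e_2=-e_A-e_B$. The conserved eikonal currents of production and decay are

$$
P^\mu=\sum_i e_i\Big(\frac{n_i^\mu}{n_i\cdot k}-\frac{v^\mu}{\omega}\Big),\qquad
D^\mu=\sum_f e_f\Big(\frac{u_f^\mu}{u_f\cdot k}-\frac{v^\mu}{\omega}\Big),\qquad \omega=v\cdot k .
\tag{3}
$$

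Let $\varrho$ be the spectral density of the exact photon propagator. We define an integration measure and a function $\mathcal A$ by

$$
\int[dk]=4\pi\alpha\int\frac{d^4k}{(2\pi)^3}\,\theta(k^0)\,\varrho(k^2),\qquad
\int[dk]\,e^{ik\cdot x}=-\frac1\pi\,\mathcal A'(x^2),
\tag{4}
$$

with $x^0\to x^0+i0$. An undressed photon has $\varrho=\delta(k^2)$ and $\mathcal A(s)=\alpha\ln s$. The additive constant in $\mathcal A$ never matters.

### 2.2 Concept and classification of contributions

We take two leading-power results from the literature.

**(a) Factorization at small $q_T$ [15].** Hard momenta are confined to the hard vertices, and radiation along a beam is collected in a beam factor. Soft quanta see each beam as a light-like Wilson line with the colour and charge of the annihilating parton. They see each massive outgoing particle as a Wilson line along its velocity.

**(b) The resonance expansion [16].** Hard corrections enter the on-shell production and decay amplitudes and the pole position. In between, $V$ propagates with the spin-independent kinetic operator $iv\cdot\mathcal D+i\Gamma_V/2$, where $\mathcal D$ is the covariant derivative with the soft photon field.

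The propagator of this operator is $\theta(\tau)e^{-\Gamma_V\tau/2}$ times a Wilson line from $0$ to $\tau v$. The amplitude for a soft state $X_s$ is therefore the product of the hard and collinear factors with

$$
\frac1{2iM_V}\int_0^\infty d\tau\,e^{i\tilde\Delta\tau}\,
\langle X_s|T\{\mathcal Y\,e^{-iJ_\tau A}\}|0\rangle .
\tag{5}
$$

Here $\mathcal Y$ contains the two colour Wilson lines, and $JA=\sqrt{4\pi\alpha}\int d^4x\,J\cdot A$. The current $J_\tau$ is that of point charges which annihilate at $0$ and decay at $\tau v$.

We write the finite $V$ line as the difference of two lines that extend to $t=+\infty$. This splits $J_\tau=J_P+J_{D,\tau}$, with Fourier transform

$$
J_\tau(k)=i\left[P(k)+e^{i\omega\tau}D(k)\right].
\tag{6}
$$

For one photon, the $\tau$ integral of Eq. (6) reproduces the partial fractioning of the two $V$ propagators in Ref. [1].

We represent transverse-momentum conservation by an integral over the impact parameter $\mathbf b$, and write $b=|\mathbf b|$ and $b_\perp^\mu=(0,\mathbf b)$. A soft state of total momentum $K$ then carries the factor $e^{iK\cdot b_\perp}$. The other components of $K$ change the parton momentum fractions only by power-suppressed amounts. The sum over $X_s$ thus gives the vacuum expectation value of the operator in Eq. (5) times its conjugate, where the latter has decay time $\tau'$ and is translated by $-b_\perp$.

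Spectator partons produce Glauber fields, which can be relevant when the final state is charged [17]. At leading power these fields are confined to the planes $n_i\cdot x=0$. The current $J_{D,\tau}$ is supported at $n_i\cdot x\ge\tau>0$ and does not couple to them. They can affect the on-shell production factor, but we do not need to decompose that factor further.

### 2.3 Soft fermion loops

The dependence of the soft expectation value on the photon sources is the exponential of its cumulants. These are built from connected correlators with $r\geq1$ photons attached to the charged lines and $m$ gluons attached to the colour lines. Except for $(r,m)=(2,0)$, each correlator needs a fermion loop, cut or uncut, and is at least of order $\alpha^r\alpha_s^m$.

Three symmetry arguments remove the low orders, irrespective of internal loops:

- The correlators $(1,0)$ and $(3,0)$ vanish by charge conjugation.
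- The correlators $(r,1)$ vanish by colour conservation.
- In $(1,2)$ the gluons form a colour singlet. This is even under charge conjugation, while the photon is odd, so that this correlator vanishes too.

The only survivor with $r+m\le3$ is the exact photon propagator. We keep it to all orders and omit the correlators with $r+m\ge4$. They begin at

$$
\mathcal O(\alpha_s^3\alpha),\qquad \mathcal O(\alpha_s^2\alpha^2),\qquad \mathcal O(\alpha^4).
\tag{7}
$$

This confirms the eikonal factorization of Ref. [1] at $\mathcal O(\alpha_s^n\alpha)$ for $n\le2$. At $n=3$ a restriction is necessary, because Ma, Sterman and Venkata [18] found a non-zero soft-photon amplitude from a massless quark loop with three gluons.

### 2.4 Real and virtual corrections

With only the photon propagator retained, the photonic part of the soft factor is Gaussian. For sources $J$ in the amplitude and $J'$ in its conjugate, its logarithm is

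$$
-\tfrac12\langle T(JA)^2\rangle-\tfrac12\langle \bar T(J'A)^2\rangle-\int[dk]\,J'(k)^*\cdot J(k).
\tag{8}
$$

We insert $J=J_\tau$ and $J'(k)=e^{-ik\cdot b_\perp}J_{\tau'}(k)$, with an infrared regulator understood in intermediate steps.

Terms quadratic in $P$ belong to on-shell production. Terms quadratic in $D$ exponentiate to the soft function $S_{\rm dec}$ of the on-shell decay, evaluated at $b_\perp+(\tau-\tau')v$. The mixed terms are the non-factorizable corrections. With

$$
F(y)=-\int[dk]\,P\cdot D\;e^{ik\cdot y},
$$

their real-emission part is $F(\tau v+b_\perp)+F(\tau'v-b_\perp)^*$.

For the virtual part, write the outgoing $V$ line of $J_P$ as an infinite line minus an incoming one. The infinite line is static and cannot radiate. Apart from a self-energy contained in the pole mass, it only produces a phase. This phase is independent of $\tau$ by translation invariance, and cancels against the conjugate amplitude.

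All remaining lines of $J_P$ lie at $t\le0$, whereas $J_{D,\tau}$ lies at $t\ge\tau$. The time ordering is therefore fixed, and the virtual term equals

$$
-\langle(J_{D,\tau}A)(J_PA)\rangle=\int[dk]\,P\cdot D\;e^{-i\omega\tau}=-F(\tau v)^* .
$$

Adding its conjugate at $\tau'$ and the real-emission part gives the non-factorizable exponent

$$
\Phi(\mathbf b,\tau)+\Phi(-\mathbf b,\tau')^*+i\Theta(\tau)-i\Theta(\tau'),
\tag{9}
$$

where

$$
\Phi(\mathbf b,\tau)=-\int[dk]\,P\cdot D\;e^{i\omega\tau}\big(e^{ik\cdot b_\perp}-1\big),\qquad
\Theta(\tau)=-2\int[dk]\,P\cdot D\,\sin\omega\tau .
\tag{10}
$$

The soft singularities have cancelled. The phase $\Theta$ does not depend on $\mathbf b$. For an undressed photon it is constant, since $\int d\omega\,\sin(\omega\tau)/\omega=\pi/2$, so that it first contributes at $\mathcal O(\alpha^2)$.

## 3 Calculation of the non-factorizable corrections

### 3.1 Arbitrary photon propagator

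We first take $\tau>b$ and write

$$
y=\tau v+b_\perp,\qquad b_f=\mathbf b\cdot\mathbf n_f,\qquad s_\lambda=(\tau+\lambda)^2-b^2 .
$$

The symbol $\delta$ denotes an expression minus its value at $\mathbf b=0$. Using $1/(u\cdot k)=-i\int_0^\infty d\lambda\,e^{i\lambda u\cdot k}$, a pair of lines contributes

$$
F_{uu'}=-\frac{u\cdot u'}{\pi}\int_0^\infty d\lambda\int_0^\infty d\lambda'\,
\mathcal A'\big((y+\lambda u+\lambda'u')^2\big).
\tag{11}
$$

Hence $\Phi=\sum_{i,f}e_ie_f\Phi_{if}$, with

$$
\Phi_{if}=\delta\left[F_{n_iu_f}-F_{vu_f}-F_{n_iv}+F_{vv}\right].
$$

In $F_{vv}$ the integrand depends only on $\lambda+\lambda'$. In $F_{n_iv}$ the argument is $s_\lambda+2\lambda'(\tau+\lambda)$, and the upper limit of the $\lambda'$ integral drops out of $\delta$. This gives

$$
\delta F_{vv}=-\frac1\pi\int_0^\infty d\lambda\,\lambda\,\delta\mathcal A'(s_\lambda),\qquad
\delta F_{n_iv}=\frac1{2\pi}\int_0^\infty d\lambda\,\frac{\delta\mathcal A(s_\lambda)}{\tau+\lambda}.
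$$

In the other two terms we integrate along the lepton line first. Let $x$ be the point $y$ displaced along the other line, and set $\xi=u_f\cdot x$. Then

$$
\int_0^\infty d\lambda'\,\mathcal A'\big((x+\lambda'u_f)^2\big)
=\int_{x^2}^\infty\frac{ds\,\mathcal A'(s)}{2\sqrt{\xi^2+u_f^2(s-x^2)}}
\;\xrightarrow{\,u_f^2\to0\,}\;\frac{C(\xi)-\mathcal A(x^2)}{2\xi}.
$$

The mass term in the root matters only for $s\gtrsim\xi^2/u_f^2$, where $x^2$ is negligible. The mass-singular function $C$ therefore depends on $x$ only through $\xi$.

On both remaining lines we use $\xi=\tau-b_f+\lambda$ as integration variable. The measure is $d\xi/\xi$ in both cases, so that $C$ cancels in the difference. On the $v$ line $x^2=s_\lambda$, and on the beam line $x^2=y^2+\tau\lambda/z_{if}$. Collecting all terms, we find

$$
\Phi_{if}=\frac1{2\pi}\int_0^\infty d\lambda\;\delta\!\left[
\frac{\mathcal A(y^2+\tau\lambda/z_{if})-\mathcal A(s_\lambda)}{\tau-b_f+\lambda}
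-\frac{\mathcal A(s_\lambda)}{\tau+\lambda}-2\lambda\,\mathcal A'(s_\lambda)\right].
\tag{12}
$$

At any fixed order the integrand falls like $\lambda^{-2}$, up to logarithms. Thus $\Phi$ is finite and free of external-lepton mass singularities. By Eq. (10) it is analytic for $\operatorname{Im}\tau>0$, which defines it for $\tau<b$.

Equation (12) holds for any $\varrho$. It therefore includes massive fermions and hadronic vacuum polarization.

### 3.2 Explicit results

For an undressed photon, let $\hat k=(1,\mathbf n)$, set $w=\omega^2P\cdot D$, and let $\langle\cdots\rangle_{\mathbf n}$ denote the average over directions. The energy integral in Eq. (10) is of Frullani type and gives

$$
\Phi=\frac\alpha\pi\Big\langle w\,\ln\Big(1-\frac{\mathbf n\cdot\mathbf b}{\tau}+i0\Big)\Big\rangle_{\mathbf n}.
\tag{13}
$$

The exponent depends only on $\mathbf b/\tau$. We set $\beta=b/\tau$, $\beta_f=b_f/\tau$ and $\Lambda(x)=\mathrm{Li}_2(1-x)$. The integrals of Appendix A then turn Eq. (12) into

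$$
\begin{aligned}
\Phi_{if}=\frac\alpha{2\pi}\bigg\{&\Lambda(z_{if})-\Lambda\Big(z_{if}\frac{1-\beta^2}{1-\beta_f}\Big)+\ln z_{if}\,\ln(1-\beta_f)\\
&+\frac12\ln^2(1-\beta_f)+\Lambda\Big(\frac{1+\beta}{1-\beta_f}\Big)+\Lambda\Big(\frac{1-\beta}{1-\beta_f}\Big)+\frac12\mathrm{Li}_2(\beta^2)\\
&+\ln(1-\beta^2)+\frac1\beta\ln\frac{1+\beta}{1-\beta}-2\bigg\}.
\end{aligned}
\tag{14}
$$

This holds for all $\tau>0$, with $\tau\to\tau+i0$ and principal branches. For the Z boson only the first line contributes, because the other lines are independent of $i$ and $e_A+e_B=0$.

If the fermions in the photon propagator are massless, $\mathcal A$ is a polynomial in $\ln(-s)$ at each order. Define $a_n(s)=(s\,d/ds)^{n+1}\mathcal A(s)$. For the Z boson, Eq. (12) then becomes (see Appendix A)

$$
\Phi^Z=\frac1{2\pi}\sum_{i,f}e_ie_f\;\delta\bigg[\mathcal A(y^2)\ln z_{if}
+\sum_{n\ge0}a_n(y^2)\,\mathrm{Li}_{n+2}\Big(1-\frac{\tau(\tau-b_f)}{z_{if}\,y^2}\Big)\bigg].
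\tag{15}
$$

Through third order only $n\le2$ occurs. In terms of the $\overline{\rm MS}$ coupling at scale $\mu$, the standard vacuum polarization from fermions of charge $Q_F$ and colour multiplicity $N_F^c$ gives

$$
a_0(s)=\alpha-\frac{\alpha^2}{3\pi}\sum_FN_F^cQ_F^2\Big[\ln\frac{-s\mu^2e^{2\gamma_E}}4+\frac53\Big]+\dots .
$$

### 3.3 Complete result

Let $W_{AB}(\mathbf b,Y,\Omega)$ be the impact-parameter-space cross section for on-shell production from flavours $A$ and $B$, multiplied by the hard factor of the differential branching ratio. It includes spin correlations and all factorizable production corrections. Equations (5) and (9) yield

$$
\frac{d\sigma}{dQ\,dY\,d^2q_T\,d\Omega}=\sum_{A,B}\int\frac{d^2b}{(2\pi)^2}\,e^{-i\mathbf b\cdot\mathbf q_T}\,W_{AB}\,\mathcal L_{AB},
\tag{16}
$$

with

$$
\begin{aligned}
\mathcal L_{AB}=\frac{\Gamma_V}{2\pi}\int_0^\infty\! d\tau\int_0^\infty\! d\tau'\;
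&e^{i\tilde\Delta\tau-i\tilde\Delta^*\tau'}\,S_{\rm dec}\big(b_\perp+(\tau-\tau')v\big)\\
&\times e^{\Phi(\mathbf b,\tau)+\Phi(-\mathbf b,\tau')^*+i\Theta(\tau)-i\Theta(\tau')} .
\end{aligned}
\tag{17}
$$

These equations hold at leading power, up to the terms (7). Without photons, $\mathcal L_{AB}$ reduces to the normalized Breit–Wigner function $B(\Delta)=\Gamma_V/(2\pi|\tilde\Delta|^2)$.

For undressed photons, and with photon energies below $E_0$ assigned to the hard decay factor,

$$
\ln S_{\rm dec}(y)=\frac\alpha\pi\Big\langle\omega^2D\cdot D\,\ln\big[-ie^{\gamma_E}E_0\,(y\cdot\hat k+i0)\big]\Big\rangle_{\mathbf n}.
$$

The second line of Eq. (17) needs no renormalization beyond that of the couplings. All logarithms of $M_V$ are therefore resummed by the evolution of the on-shell factors.

Integration over the resonance sets $\tau'=\tau$ and removes $\Theta$:

$$
\int d\Delta\,\mathcal L_{AB}=S_{\rm dec}(b_\perp)\int_0^\infty d\tau\,\Gamma_Ve^{-\Gamma_V\tau}\,
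e^{\Phi(\mathbf b,\tau)+\Phi(-\mathbf b,\tau)^*}.
\tag{18}
$$

For the $q_T$ spectrum, the non-factorizable corrections to all orders thus amount to one average over the decay time.

### 3.4 Limits and comparison with known results

In this subsection the photon is undressed. We define

$$
\kappa=\frac\alpha\pi\langle w\rangle_{\mathbf n}=\frac\alpha\pi\sum_{i,f}e_ie_f\,(1+\ln z_{if}).
\tag{19}
$$

The angular average is derived in Appendix B.

**Small impact parameters.** For $b\to0$ we have $\Phi\to0$. Equation (16) becomes on-shell resummation [5], combined with an independent decay. Since $\Phi(\mathbf 0,\tau)=0$, the correction also integrates to zero over $\mathbf q_T$, in line with Refs. [1,12,13].

**Large impact parameters.** For $b\Gamma_V\gg1$ the relevant times satisfy $\tau,\tau'\ll b$. Equation (13) gives $\Phi=\kappa\ln(b/\tau)$ plus a function of the direction $\hat{\mathbf b}$. The two time integrals then separate:

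$$
\mathcal L_{AB}\to B(\Delta)\,S_{\rm dec}(b_\perp)\,\Gamma^2(1-\kappa)\,\big(b|\tilde\Delta|\big)^{2\kappa}
\exp\Big\{\frac\alpha\pi\big\langle w\,[\,2\ln|\mathbf n\cdot\hat{\mathbf b}|+i\pi\,\mathrm{sgn}(\mathbf n\cdot\hat{\mathbf b})]\big\rangle_{\mathbf n}\Big\}.
\tag{20}
$$

The $\mathbf b$-dependent factors combine with the soft parts of $W_{AB}$ into the soft factor of the current $P+D$, from which the $V$ line has cancelled. This is the structure used in Ref. [6]. Extrapolated to $b\Gamma_V\ll1$, it would retain a term $2\kappa\ln(b|\tilde\Delta|)$, whereas the true interference vanishes there.

**Virtual corrections.** The virtual exponent is $-\kappa\ln\tau$ plus a constant. Its $\tau$ integral gives $\kappa\ln\tilde\Delta$, in agreement with the resonance logarithm of Ref. [1].

In $4-2\epsilon$ dimensions the virtual exponent is proportional to $\tau^{2\epsilon}$. The relative $n$-photon correction is then

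$$
\frac{\Gamma(1+2n\epsilon)}{n!\,\Gamma(1+2\epsilon)^n}\,\big(\delta^{(1)}\big)^n ,
$$

where $\delta^{(1)}$ is the one-loop factor. For $n=2$ this agrees with the explicit two-loop calculation of Ref. [4].

## 4 Results for the non-factorizable $\mathcal O(\alpha_s^n\alpha)$ corrections

Let $\sigma_{AB}(\mathbf q_T)$ be the Fourier transform of $W_{AB}$ in pure QCD. Expanding Eq. (17) to first order in $\alpha$, with undressed photons, gives

$$
\frac{d\sigma_{\rm nf}}{dQ\,dY\,d^2q_T\,d\Omega}=B(\Delta)\sum_{A,B}\int[dk]\;2\,P\cdot D\;
\mathrm{Re}\frac{\tilde\Delta}{\tilde\Delta+\omega}\,
\big[\sigma_{AB}(\mathbf q_T)-\sigma_{AB}(\mathbf q_T+\mathbf k_T)\big].
\tag{21}
$$

The weight of the second term is the real correction factor of Ref. [1]. Here it acts on the QCD spectrum to all orders.

Integration over $\Delta$ with the weight $B(\Delta)$ replaces the real part by $\Gamma_V^2/(\Gamma_V^2+\omega^2)$, the profile familiar from Ref. [14]. We also integrate over the lepton azimuth, on which $\sigma_{AB}$ does not depend in perturbation theory at leading power.

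Let $c$ and $c_f$ be the cosines of the polar angles of the photon and of lepton $f$. The azimuthal average of $1/(1-\mathbf n\cdot\mathbf n_f)$ is $1/|c-c_f|$. The averaged antenna function $\bar w$ therefore satisfies

$$
(1-c^2)\,\bar w=\big[e_A(1+c)-e_B(1-c)\big]\sum_fe_f\big[\mathrm{sgn}(c-c_f)-c\big].
$$

Using $\omega^2=k_T^2/(1-c^2)$, and with $\sigma_{AB}$ now integrated over $\phi$, we obtain

$$
\frac{d\sigma_{\rm nf}}{dY\,d^2q_T\,d\cos\theta}=\frac{2\alpha}\pi\sum_{A,B}\int\frac{d^2k_T}{2\pi k_T^2}\,K_{AB}(k_T)\,
\big[\sigma_{AB}(\mathbf q_T)-\sigma_{AB}(\mathbf q_T+\mathbf k_T)\big].
\tag{22}
$$

With $\rho=\sqrt{1+k_T^2/\Gamma_V^2}$, the kernel is

$$
\begin{aligned}
K_{AB}&=\frac12\int_{-1}^1dc\,\frac{(1-c^2)\,\bar w}{\rho^2-c^2}\\
&=\sum_fe_f\bigg\{\frac{e_B-e_A}{\rho}\,\mathrm{artanh}\frac{c_f}\rho
+(e_A+e_B)\Big[1-\rho\,\mathrm{artanh}\frac1\rho+\frac12\ln\frac{\rho^2-c_f^2}{\rho^2-1}\Big]\bigg\}.
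\end{aligned}
\tag{23}
$$

It equals $\pi\kappa/\alpha$ at $k_T=0$ and falls like $\Gamma_V^2/k_T^2$ at large $k_T$.

For the W boson the kernel has a part that is even in $\cos\theta$, so that the $q_T$ spectrum itself is distorted. The effect is small: at $\theta=\pi/2$ we have $2\kappa=-(2\alpha/\pi)(1-\ln2)\approx-0.14\%$.

For the Z boson, let $\theta$ be the angle between the quark of charge $Q_q$ and the lepton of charge $Q_\ell=-1$. Then

$$
K_Z=\frac{4Q_qQ_\ell}\rho\,\mathrm{artanh}\frac{\cos\theta}\rho .
\tag{24}
$$

This kernel is odd in $\cos\theta$. As noted in Ref. [1], such terms are suppressed in symmetric distributions. They are not suppressed in the forward–backward asymmetry.

For a single flavour, let $\Delta A_{\rm FB}$ be the correction to the forward-minus-backward cross section, divided by the QCD cross section $\sigma(q_T)$ per $d^2q_T$. The even part of the Born distribution is $\frac38(1+\cos^2\theta)$, so that

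$$
\Delta A_{\rm FB}(q_T=0)=\frac{6\alpha}\pi Q_qQ_\ell\int_0^\infty\frac{dk_T}{k_T}\Big[1-\frac{\sigma(k_T)}{\sigma(0)}\Big]
\int_0^1dx\,\frac{1+x^2}{\rho}\,\mathrm{artanh}\frac x\rho .
$$

Convexity implies $x/\rho\le\mathrm{artanh}(x/\rho)\le(\mathrm{artanh}\,x)/\rho$. For any spectrum with $\sigma(k_T)\le\sigma(0)$ we therefore have

$$
\Delta A_{\rm FB}(0)=\frac{8\alpha}\pi Q_qQ_\ell\,\mathcal C\,R,\qquad
\frac9{16}\le\mathcal C\le\frac18+\ln2,
\tag{25}
$$

where

$$
R=\int_0^\infty\frac{dk_T}{k_T}\,\frac{\Gamma_Z^2}{\Gamma_Z^2+k_T^2}\Big[1-\frac{\sigma(k_T)}{\sigma(0)}\Big]>0 .
$$

To illustrate the size, take the model $\sigma(q_T)\propto1/(q_T^2+q_0^2)$, for which $d\sigma/dq_T$ peaks at $q_0$. It gives $R=\Gamma_Z^2\ln(q_0/\Gamma_Z)/(q_0^2-\Gamma_Z^2)$. With $q_0=4$ GeV, $\Gamma_Z=2.5$ GeV and $\alpha=1/137$ we get $R\approx0.30$ and

$$
\Delta A^u_{\rm FB}(0)\approx-(0.2\text{–}0.3)\%,\qquad
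\Delta A^d_{\rm FB}(0)\approx+(0.10\text{–}0.15)\% .
\tag{26}
$$

The on-peak up-quark asymmetry itself is about $7\%$. Equation (26) is an analytic model estimate. It contains no cuts, no flavour average, and no dilution from the unknown quark direction.

## 5 Conclusions

We have extended the non-factorizable corrections of Ref. [1] from $\mathcal O(\alpha_s\alpha)$ to all orders in the region of small transverse momentum. The main findings are:

1. For any ratio $q_T/\Gamma_V$, real and virtual corrections combine into the exponential in Eq. (17). Its $\mathbf b$-dependent part is given by Eq. (14), and by Eqs. (12) and (15) in the presence of vacuum polarization.
2. The non-factorizable factor is complete through $\mathcal O(\alpha_s^2\alpha)$, $\mathcal O(\alpha_s\alpha^2)$ and $\mathcal O(\alpha^3)$. At higher orders it lacks only soft fermion loops with at least four legs.
3. On-shell and off-shell $q_T$ resummation are the two limits of one formula, which also covers the peak of the spectrum.
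4. The cancellation observed in more inclusive distributions does not hold at fixed $q_T\sim\Gamma_V$. At first order in $\alpha$ the remainder is given by the elementary kernel (23).

The derivation rests on the standard leading-power factorization statements recalled in Section 2.2. Power corrections, including $\gamma$–Z interference, must be added separately. The factorizable ingredients are those of the on-shell processes and have not been recalculated here. A numerical study with realistic parton distributions and lepton recombination remains to be done.

## Appendix A: Integrals for the exponent

We write $z=z_{if}$, $U=\tau-b_f$ and $\zeta=zy^2/(\tau U)$.

**Undressed photon.** We cut off the first term of Eq. (12) at $U+\lambda=L$. This differs from a $\mathbf b$-independent cutoff on $\lambda$ by terms that vanish for $L\to\infty$. Using $\int_1^\infty\frac{dx}x\ln(1+\frac ax)=-\mathrm{Li}_2(-a)$, we find

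$$
\begin{aligned}
\int_0^{L-U} d\lambda\,\frac{\ln(y^2+\tau\lambda/z)}{U+\lambda}&=\frac12\ln^2\frac{\tau L}z-\frac12\ln^2\frac{\tau U}z-\Lambda(\zeta),\\
\int_0^{L-U} d\lambda\,\frac{\ln s_\lambda}{U+\lambda}&=\ln^2L-\ln^2U-\sum_\pm\Lambda\Big(\frac{\tau\pm b}U\Big).
\end{aligned}
$$

The remaining two integrals are

$$
\begin{aligned}
\int_0^\infty d\lambda\,\frac{\delta\ln s_\lambda}{\tau+\lambda}&=-\frac12\mathrm{Li}_2(\beta^2),\\
\int_0^\infty d\lambda\;\delta\frac{2\lambda}{s_\lambda}&=2-\ln(1-\beta^2)-\frac1\beta\ln\frac{1+\beta}{1-\beta}.
\end{aligned}
$$

The cutoff drops out of $\delta$. The squared logarithms combine into $\ln z\ln(1-\beta_f)+\frac12\ln^2(1-\beta_f)$, and Eq. (14) follows.

**Branches.** For $\operatorname{Im}\tau>0$, any ratio $(\tau-x)/(\tau-x')$ with real $x,x'$ has its argument in $(-\pi,\pi)$. Moreover,

$$
\zeta=z\,\frac{\tau-b}{\tau-\max(0,b_f)}\cdot\frac{\tau+b}{\tau-\min(0,b_f)} .
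$$

Since $|b_f|\le b$, the two ratios have arguments in $[0,\pi)$ and $(-\pi,0]$, respectively. Thus $\zeta$ avoids the negative real axis. The same holds for $1-\beta^2$, so that no cut in Eq. (14) is crossed.

**Z boson with vacuum polarization.** Only the term of Eq. (12) containing $z_{if}$ survives the sum over $i$. We substitute $y^2+\tau\lambda/z=xy^2$, so that

$$
\frac{d\lambda}{U+\lambda}=\frac{dx}x+d\ln\Big(1+\frac{1/\zeta-1}x\Big).
$$

The first part contributes a $\mathbf b$-independent term at its upper limit and an $i$-independent term at its lower limit. Both drop out. Partial integration of the second part gives

$$
\mathcal A(y^2)\ln\zeta-\int_1^\infty\frac{dx}x\,a_0(xy^2)\ln\Big(1+\frac{1/\zeta-1}x\Big).
$$

In the sum over $i$, $\ln\zeta$ can be replaced by $\ln z$. Finally we insert $a_0(xy^2)=\sum_na_n(y^2)\ln^nx/n!$ and use

$$
\int_1^\infty\frac{dx}x\,\ln^nx\,\ln\Big(1+\frac ax\Big)=-n!\,\mathrm{Li}_{n+2}(-a).
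$$

This proves Eq. (15).

## Appendix B: Second derivation of the exponent

We derive Eq. (14) independently from the angular representation (13). We have $w=\sum_{i,f}e_ie_fw_{if}$, with

$$
w_{if}=\frac{2z}{(n_i\cdot\hat k)(n_f\cdot\hat k)}-\frac1{n_i\cdot\hat k}-\frac1{n_f\cdot\hat k}+1 .
$$

The $\tau$ derivative of Eq. (13) requires $\langle w_{if}/(y\cdot\hat k)\rangle_{\mathbf n}$. In the term with three denominators we insert $1=v\cdot\hat k$ and decompose

$$
v=h_in_i+h_fn_f+h_yy+n_\perp ,
$$

where $n_\perp$ is orthogonal to $n_i$, $n_f$ and $y$. The $n_\perp$ term vanishes by reflection symmetry. Contraction with the other three vectors yields

$$
2zh_i=1-h_yU,\qquad 2zh_f=1-h_y\tau,\qquad h_y=\frac{2z\tau-\tau-U}{2(zy^2-\tau U)} .
$$

Only integrals with at most two denominators remain. We give $n_i$ and $n_f$ small masses and use the standard integral

$$
\Big\langle\frac{u\cdot u'}{(u\cdot\hat k)(u'\cdot\hat k)}\Big\rangle_{\mathbf n}\to\frac12\ln\frac{4(u\cdot u')^2}{u^2u'^2}
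\qquad(u^2u'^2\to0).
$$

The masses cancel, and

$$
\Big\langle\frac{w_{if}}{y\cdot\hat k}\Big\rangle_{\mathbf n}=h_y\ln\zeta+\frac{\mathrm{artanh}\,\beta}b .
$$

At $\mathbf b=0$ this gives $\langle w_{if}\rangle_{\mathbf n}=1+\ln z$, which proves Eq. (19). For general $\mathbf b$ it gives

$$
\partial_\tau\Phi_{if}=\frac\alpha\pi\Big[h_y\ln\zeta+\frac{\mathrm{artanh}\,\beta}b-\frac{1+\ln z}\tau\Big].
$$

Differentiating Eq. (14) produces the same expression, as one sees from

$$
\Lambda'(x)=\frac{\ln x}{1-x},\qquad h_y=\frac\tau{y^2}+\frac{\partial_\tau\ln\zeta}{2(\zeta-1)} .
$$

Both forms of $\Phi_{if}$ vanish for $\tau\to\infty$, and hence they are equal.
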